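\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newcommand{\Sp}{{\rm Sp}\,}
\newcommand{\eop}{\hfill $\square$\medskip}

\begin{document}

\title{\Large A short proof of the Bolsinov--Taimanov theorem\\
on integrable geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and the main result}

This paper gives a short proof of the theorem of Bolsinov and Taimanov
\cite[Theorem 1]{BT2} on geodesic flows on torus bundles over the circle.
The proof does not use their assumption on the spectrum of the monodromy.

Let $A \in GL(n,\Z)$ act on $T^n=\R^n/\Z^n$. Its suspension $M_A$ is the
closed real-analytic manifold obtained from ${\cal C}=T^n\times\R$ by the
identification
\begin{equation}
(X,z)\sim(AX,z+1).
\label{deck}
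\end{equation}
We write $\Sp A$ for the eigenvalues of $A$, listed with multiplicities.

\begin{theorem}
For every $A\in GL(n,\Z)$ there is a real-analytic Riemannian metric on
$M_A$ whose geodesic flow has the following properties:

1) it is Liouville integrable, with $C^\infty$ first integrals which are
independent on an open set of full measure;

2) it has zero entropy with respect to every absolutely continuous
(in particular, every smooth) invariant probability measure on the unit
cotangent bundle;

3) its topological entropy satisfies
$$
h_{\rm top}\ \geq \sum_{\lambda\in\Sp A,\ |\lambda|>1}\log|\lambda|
\ \geq\ \log\left(\max_{\lambda\in\Sp A}|\lambda|\right).
$$
\end{theorem}

Such flows were first constructed for $n=2$, by Butler \cite{Bu1} for a
unipotent matrix and by Bolsinov and Taimanov \cite{BT1} for a hyperbolic
one. Nilmanifolds of higher dimension appear in \cite{Bu2}. The theorem of
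\cite{BT2} covers $A\in SL(n,\Z)$ when $n=2$ or the spectrum of $A$ is real.

Later Liu and Zhang \cite{LZ} added a potential depending on $z$. We know
their paper through the account and correction of Matveev \cite{M},
according to which the monodromy there is a matrix exponential and
$\pi_1(M_A)$ grows exponentially. Wojtkowski \cite{W} used reversibility to
fill an open dense set with invariant tori for left-invariant systems on
$\R^n\rtimes\R$, when the generator of the action has eigenvalues on both
sides of the imaginary axis. In view of these works we claim no priority for
admitting non-real eigenvalues. Our contribution is the proof, which treats
all matrices together.

As in \cite{BT1,BT2}, the main difficulty is to find $n$ smooth functions of
the momenta $p\in\R^n$ which are independent almost everywhere and invariant
under
$$
B=(A^\top)^{-1}\in GL(n,\Z).
$$
In \cite{BT2} this is done by constructing a sequence of auxiliary
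polynomials for each Jordan block, forming oscillating invariants from them,
and damping these by a flat factor. Rotations of the plane are handled
separately.

We compute no invariants. If $B$ has infinite order, then a small ball
around a typical point goes to infinity under both the positive and the
negative powers of $B$. So a function supported in this ball can be summed
over the powers of $B$, and the sum is smooth on all of $\R^n$ because it is
locally finite. A generic linear combination of such sums gives the
integrals. The metric is also a sum over the powers of $B$, which makes the
matrix logarithms of \cite{BT2} unnecessary.

The reduction to invariants of $B$ and both entropy arguments are taken from
\cite{BT1,BT2}, and are written out in full below. Summation over a group is
the classical device of Poincar\'e series, and choosing parameters by
Fubini's theorem is standard in transversality theory. The idea of
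assembling first integrals from countably many small bump functions is due
to Brailov and to Bolsinov and Jovanovi\'c, see \cite[Section 1]{BJ}, where
disjoint balls are used to get independence on an open dense set.

\section{Standard facts on integrability and entropy}

A) {\sl Integrability.}
Let $M$ be a closed Riemannian manifold of dimension $n+1$, and let $H$ be
half the squared length of a covector. The geodesic flow $\Phi_t$ is the
Hamiltonian flow of $H$, restricted to $SM=\{H=1/2\}\subset T^\ast M$. Null
sets and absolute continuity on $SM$ refer to the Liouville measure. The
flow is Liouville integrable if there are smooth functions $I_1,\dots,I_n$
near $SM$ which Poisson commute with each other and with $H$, and whose
restrictions to $SM$ have independent differentials almost everywhere.

We use the Liouville--Arnold theorem \cite[\S\S 49--50]{A}: every component
of a compact regular level of $(I_1,\dots,I_n,H)$ is a torus, and it has a
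neighborhood $T^{n+1}\times D^{n+1}$ in which the Hamiltonian flow is
\begin{equation}
(\varphi,a)\mapsto(\varphi+t\,\omega(a),a)
\label{linear}
\end{equation}
with $\omega$ smooth.

\medskip

B) {\sl Measure entropy.}
The entropies of the flow are those of the map $\Phi_1$. The
Margulis--Ruelle inequality \cite{R} says that, for a $C^1$ diffeomorphism of
a closed manifold and an invariant Borel probability measure $\mu$, the
entropy $h_\mu$ is at most the $\mu$-integral of the sum of the positive
Lyapunov exponents, counted with multiplicities.

\medskip

C) {\sl Topological entropy.}
A homeomorphism of a compact metric space and its inverse have the same
topological entropy, and restriction to a closed invariant set does not
increase it. For a toric automorphism \cite{Bo},
\begin{equation}
h_{\rm top}(A)=\sum_{\lambda\in\Sp A,\ |\lambda|>1}\log|\lambda|.
\label{toric}
\end{equation}

\section{The metric and the bound for the topological entropy}

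Let $p=(p_1,\dots,p_n)$ and $p_z$ be the momenta conjugate to $X$ and $z$.
A function on $T^\ast{\cal C}$ descends to $T^\ast M_A$ exactly when it is
invariant under the cotangent lift of (\ref{deck}), which is
\begin{equation}
(X,z,p,p_z)\mapsto(AX,z+1,Bp,p_z).
\label{lift}
\end{equation}
With $|\cdot|$ the Euclidean norm, put
\begin{equation}
H=\frac12\left(p_z^2+\sum_{k\in\Z}e^{-(z+k)^2}\,|B^kp|^2\right).
\label{ham}
\end{equation}
The norm $\|B^k\|$ grows at most exponentially in $|k|$, while
$|e^{-(z+k)^2}|\leq e^{-k^2+2R|k|+R^2}$ for complex $z$ with $|z|\leq R$.
Hence $H$ is a quadratic form in $(p,p_z)$ whose coefficients are entire
functions of $z$. It is positive definite for real $z$, and the map
(\ref{lift}) only shifts the summation index. Therefore $H$ is the
Hamiltonian of a real-analytic Riemannian metric on $M_A$.

At the points where $p=0$ and $p_z=1$, Hamilton's equations are
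$$
\dot X=0,\qquad \dot z=1,\qquad \dot p=0,\qquad \dot p_z=0.
$$
So $\Phi_1$ preserves the torus $\{z=0,\ p=0,\ p_z=1\}\subset SM_A$ and acts
on it by
$$
(X,0)\mapsto(X,1)\sim(A^{-1}X,0).
$$
Thus $h_{\rm top}(\Phi_1)\geq h_{\rm top}(A^{-1})=h_{\rm top}(A)$, and
statement 3) follows from (\ref{toric}).

\section{Invariant functions of the momenta}

Let $\Gamma\subset GL(n,\Z)$ be the cyclic group generated by $B$, finite or
infinite, and let $E$ be the identity matrix.

\begin{lemma}
\label{escape}
Almost every $p\in\R^n$ is the center of an open ball $U$ such that

1) each bounded subset of $\R^n$ meets $\gamma U$ for only finitely many
$\gamma\in\Gamma$;

2) $\gamma U\cap U=\emptyset$ for all $\gamma\in\Gamma\setminus\{E\}$.
\end{lemma}

{\sl Proof.}
For finite $\Gamma$ every ball satisfies 1). Let $\Gamma$ be infinite. The
integer matrices $B^k$, $k\geq0$, are then distinct and hence unbounded. So
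$B^\top$ has either an eigenvalue $\lambda$ with $|\lambda|>1$, or a Jordan
block of size at least two with $|\lambda|=1$. In the first case take
$v\in\C^n\setminus\{0\}$ with $B^\top v=\lambda v$. In the second case take
such a $v$ together with $w\in\C^n$ satisfying $B^\top w=\lambda w+v$. For
$q\in\R^n$ we get, respectively,
$$
v^\top B^kq=\lambda^k\,v^\top q
\qquad\mbox{or}\qquad
w^\top B^kq=\lambda^k\,w^\top q+k\lambda^{k-1}\,v^\top q .
$$
In both cases $|B^kq|\to\infty$ as $k\to+\infty$, uniformly on compact sets
disjoint from the proper subspace $L_+=\{q\in\R^n: v^\top q=0\}$. The same
argument for the integer matrix $B^{-1}$ gives a proper subspace $L_-$ which
serves for $k\to-\infty$. So 1) holds for all small balls around any point
$p\notin L_+\cup L_-$.

Now, for $\Gamma$ finite or infinite, discard also the countably many proper
subspaces $\ker(\gamma-E)$, $\gamma\neq E$. Let $U$ be a ball with
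property 1) around a remaining point $p$. Only finitely many $\gamma\neq E$
satisfy $\gamma U\cap U\neq\emptyset$, and none of them fixes $p$. Shrinking
$U$, we obtain 2).
\eop

\begin{lemma}
\label{invariants}
There is a $C^\infty$ map $F:\R^n\to\R^n$ such that $F(Bp)=F(p)$ for all $p$
and $\det DF(p)\neq0$ for almost all $p$.
\end{lemma}

{\sl Proof.}
For $p$ and $U$ as in Lemma \ref{escape}, take a smooth map $f:\R^n\to\R^n$
with compact support in $U$ which equals the identity map near $p$. By 1),
the sum
$$
\sum_{\gamma\in\Gamma}f\circ\gamma
$$
has finitely many nonzero terms on each bounded set. So it is a smooth
$B$-invariant map on the whole of $\R^n$. By 2), it equals the identity map
on an open neighborhood of $p$.

Countably many of these neighborhoods have the same union as all of them.
We thus obtain smooth $B$-invariant maps $F_1,F_2,\dots$ and open sets
$V_1,V_2,\dots$ covering almost all of $\R^n$ such that
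$$
DF_j=E\quad\mbox{on }V_j .
$$
Choose $\varepsilon_j>0$ so small that $\varepsilon_jF_j$ and its partial
derivatives of order at most $j$ are bounded by $2^{-j}$ on the ball
$|p|\leq j$. For $s=(s_1,s_2,\dots)\in[0,1]^{\mathbb N}$ put
$$
F^s=\sum_{j\geq1}s_j\varepsilon_jF_j .
$$
This series and each of its derivatives in $p$ converge uniformly in $s$ and
locally uniformly in $p$. Hence $F^s$ is smooth and $B$-invariant, and
$\Delta(s,p)=\det DF^s(p)$ is continuous in $(s,p)$.

Give $[0,1]^{\mathbb N}$ the product of Lebesgue measures. If $p\in V_j$ and
all $s_i$ with $i\neq j$ are fixed, then
$$
\Delta(s,p)=\det(s_j\varepsilon_jE+C)
$$
with a fixed matrix $C$, and this vanishes for at most $n$ values of $s_j$.
So for each $p\in\bigcup_j V_j$ we have $\Delta(s,p)\neq0$ for almost all
$s$. By Fubini's theorem there is an $s$ such that $\Delta(s,p)\neq0$ for
almost all $p$. Take $F=F^s$.
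\eop

\section{End of the proof of Theorem 1}

1) Let $I_1(p),\dots,I_n(p)$ be the components of the map $F$ from
Lemma \ref{invariants}. They are invariant under (\ref{lift}), so they are
smooth functions on $T^\ast M_A$. Since $H$ does not depend on $X$, the
functions $p_1,\dots,p_n,H$ Poisson commute on $T^\ast{\cal C}$, and so do
any smooth functions of them. In particular, $I_1,\dots,I_n,H$ commute.
(In \cite{BT2} integrals are extended from $SM_A$ by homogeneity. The
extensions $I_j(p/\sqrt{2H})$ commute with each other and with $H$ for the
same reason.)

The hypersurface $\{p_z=0\}$ is a null set in $SM_A$, and on its complement
$(X,z,p)$ are local coordinates. On this complement the map
$$
J=(I_1,\dots,I_n):SM_A\to\R^n
$$
is a submersion exactly where $\det DF(p)\neq0$. By Lemma \ref{invariants},
these points form an open set $W\subset SM_A$ of full measure. This gives
statement 1).

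\medskip

2) By Sard's theorem the critical values of $J$ form a null set
$Z\subset\R^n$. Since $J$ is a submersion on $W$, the set $W\cap J^{-1}(Z)$
is null. Therefore almost every point of $SM_A$ lies on a regular level of
$J$, which is a compact regular level of $(I_1,\dots,I_n,H)$. By
(\ref{linear}), at such a point $\|D\Phi_t\|$ grows at most linearly in $t$,
so no Lyapunov exponent is positive. If the invariant probability measure
$\mu$ is absolutely continuous, this holds $\mu$-almost everywhere, and the
Margulis--Ruelle inequality gives $h_\mu=0$.

\medskip

Statement 3) was obtained in Section 3, so the proof is complete.
\eop

\section{Some remarks}

The map $F$ depends only on $A$, and formula (\ref{ham}) served only to
exhibit one analytic metric. The proof therefore gives statements 1)--3) for
every smooth metric on $M_A$ of the form $g_{jk}(z)\,dx^jdx^k+dz^2$,
including the metrics of \cite{BT1,BT2}.

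The constructions of \cite{Bu1,BT1,BT2} give more than the theorem asserts,
namely closed formulas for the integrals. Our argument gives no such
formulas. About the set where the integrals are dependent it shows only that
it is closed and null.

When $A$ has infinite order, the integrals cannot all be chosen
real-analytic. Indeed, by a theorem of Taimanov \cite{T}, analytic
integrability would force $\pi_1(M_A)=\Z^n\rtimes_A\Z$ to have an abelian
subgroup of finite index. For some $m\geq1$ this subgroup would contain the
$m$-th powers of all elements, whence $A^m=E$. Bolsinov and Taimanov also
restated in \cite{BT2} the conjecture of Paternain that analytic
integrability implies zero topological entropy. A proof is given in the
recent preprint \cite{LLZ}; see also \cite{CJ}.

\end{document}
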